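\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\proofstep}[1]{\smallskip\noindent\emph{#1:}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
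\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bs}{\backslash}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\supp}{supp}

\title{The picture space of a finite heart fan is aspherical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cones in the heart fan of a length category are labelled by wide subcategories. If the fan is finite, gluing its dual cells according to these labels gives the picture space, which for a module category is the classifying space of the $\tau$-cluster morphism category. We prove that the picture space is always a $K(\pi,1)$ and that its fundamental group, the picture group, is a Helly group. This answers the question of Hanson and Igusa for all $\tau$-tilting finite algebras. The proof assembles the torsion pairs in all extension-closed subcategories into a monoid. For any length category, this monoid embeds in a group and has aspherical classifying space. We also construct a $\tau$-tilting infinite algebra whose $\tau$-cluster morphism category is not aspherical.
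\end{abstract}

\keywords{Heart fan, torsion pair, picture group, $\tau$-cluster morphism category, Eilenberg--MacLane space, Helly group}
\subjclass[2020]{16G10, 18E40, 20F65, 55P20}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
Torsion pairs in an abelian category $\HH$ can be studied through convex geometry. Broomhead, Pauksztello, Ploog and Woolf \cite{BPPW} organise them into the \defn{heart fan} of $\HH$. If $\HH$ is a length category with finitely many simple objects then this fan is complete, and each point $v$ is labelled by the wide subcategory $\HH^{\mathrm{ss}}_v$ of $v$-semistable objects. They ask to what extent the labelled fan determines the wall-crossing data of a scattering diagram.

A finite labelled fan has universal wall-crossing data. Take one generator for each brick, and require the product of the labels met around any cone of codimension two to be trivial. This defines the \defn{picture group} $G(\HH)$ of \cite{ITW,HI1}. It is the fundamental group of the \defn{picture space}, obtained from the ball dual to the fan by gluing faces with equal labels. The main open question about this construction is whether the cones of higher codimension account for all higher relations, that is, whether the picture space is aspherical. We show that they do.

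We model the picture space as the classifying space $|\fW(\HH)|$ of a category of wide subcategories; see Definition~\ref{def:W}. For a $\tau$-tilting finite algebra $\Lambda$, the category $\fW(\modu\Lambda)$ is the $\tau$-cluster morphism category of \cite{IT1,BM}.

\begin{introtheorem}[Theorems~\ref{thm:picture} and \ref{thm:helly}]\label{intro:A}
Let $\HH$ be a length category with finitely many simple objects whose heart fan is finite, for example the module category of a $\tau$-tilting finite algebra over any field.
\begin{enumerate}
\item The picture space $|\fW(\HH)|$ is a finite $K(G(\HH),1)$.
\item For each wide subcategory $\WW$ of $\HH$, the map $G(\WW)\to G(\HH)$ is injective.
\item The picture group $G(\HH)$ is a torsion-free Helly group. In particular it is biautomatic and satisfies the Farrell--Jones conjecture.
\end{enumerate}
\end{introtheorem}

Figure~\ref{fig:A2} shows the smallest interesting case. Example~\ref{ex:square}, the commutative square, shows why the methods used so far do not reach the general case.

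\begin{figure}[h]
\begin{tikzpicture}[scale=1.5]
\draw[thick] (-1,0)--(1,0) (0,-1)--(0,1) (0,0)--(-1,1);
\node[right] at (1,0) {$S_2$}; \node[left] at (-1,0) {$S_2$};
\node[above] at (0,1) {$S_1$}; \node[below] at (0,-1) {$S_1$};
\node[above left] at (-1,1) {$E$};
\draw[dashed] (0.55,0.55)--(-0.3,0.75)--(-0.75,0.3)--(-0.55,-0.55)--(0.55,-0.55)--cycle;
\end{tikzpicture}
\caption{The heart fan of the $A_2$ quiver, with its rays labelled by bricks. The picture space is the dual pentagon with equally labelled sides identified.}
\label{fig:A2}
\end{figure}

The proof starts by forgetting the fan. We regard a torsion pair $(\TT,\FF)$ in an \emph{arbitrary} extension-closed subcategory $\KK\subseteq\HH$ as a factorisation $\KK=\TT\bullet\FF$. These factorisations present a monoid $\hM(\HH)$, which we call the \defn{wall-crossing monoid}. No finiteness is needed to understand it.

\begin{introtheorem}[Theorem~\ref{thm:wall-crossing}]\label{intro:B}
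Let $\HH$ be any length category. The monoid $\hM(\HH)$ is cancellative, it embeds in its enveloping group $\hG(\HH)$, and its classifying space is a $K(\hG(\HH),1)$.
\end{introtheorem}

The $\tau$-cluster morphism category is defined for every finite-dimensional algebra \cite{BuH}, but it only sees the $g$-fan. Theorem~\ref{intro:B} gives one positive and one negative result about it.

\begin{introtheorem}[Theorems~\ref{thm:faithful} and \ref{thm:counter}]\label{intro:C}\leavevmode
\begin{enumerate}
\item The $\tau$-cluster morphism category of any finite-dimensional algebra over any field has a faithful functor to a group.
\item Over every field there is a $\tau$-tilting infinite monomial algebra, with acyclic quiver and radical cube zero, whose $\tau$-cluster morphism category is not aspherical.
\end{enumerate}
\end{introtheorem}

So finiteness cannot be dropped from Theorem~\ref{intro:A} if one keeps the classical picture space. Our methods leave two questions unanswered.

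\begin{description}
\item[Curvature question] Is the picture group of every finite heart fan a CAT(0) group?
\item[Hereditary question] For which acyclic quivers of infinite representation type is the cluster morphism category aspherical?
\end{description}

\subsection*{Motivation and relation to earlier work}
Igusa and Todorov \cite{IT1} introduced the cluster morphism category and proved asphericity for hereditary algebras of finite type. Buan and Marsh \cite{BM} extended the category to $\tau$-tilting finite algebras. Hanson and Igusa \cite{HI1} showed that its classifying space is a cube complex with the picture group as fundamental group, and raised the question of its asphericity. Descriptions in terms of the fan and of the lattice of torsion classes are given in \cite{STTW,K1,K2}. For recent extensions of the construction see \cite{BK,Tr}.

The established approach is to prove that the cube complex is non-positively curved. By a criterion of Igusa \cite{Ig}, this follows from two conditions:
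\begin{itemize}
\item There is a \defn{faithful group functor}. Such functors have been built from Hall algebras under assumptions on the field or the algebra; see \cite{HI2,BHK}.
\item Two-term simple-minded collections are determined by \defn{pairwise compatibility}. This holds for Nakayama algebras, for certain gentle algebras and in rank at most three \cite{HI1,HI2,BaH}. It fails for other gentle algebras and for preprojective algebras of rank at least four \cite{HI2,BaH}.
\end{itemize}
The same approach treats tame hereditary algebras with small tubes \cite{IT3}. As far as we know, no general argument was available once pairwise compatibility fails.

Our main observation is that the failure comes from using too few subcategories. Hearts of intervals of torsion classes, as studied in \cite{DIRRT,AP,Ta}, are not closed under least common multiples. Among all extension-closed subcategories, the required pairwise conditions hold for formal reasons (Proposition~\ref{prop:key}).

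The remaining steps adapt ideas from the theory of Artin groups. The passage from a partial multiplication to a monoid in Section~\ref{sec:monoid} is the method of germs and word reversing \cite{DDGKM}. The 3-Ore condition is due to Dehornoy \cite{D}, who used it to embed noetherian gcd-monoids in groups. Section~\ref{sec:cover} is a categorical form of his multifraction reduction which needs no noetherian hypothesis and also gives asphericity; compare Haettel's lattice criteria \cite{Ha}. Proposition~\ref{prop:comparison} is an analogue of the comparison between Salvetti complexes and Artin monoids \cite{Do}. Section~\ref{sec:helly} follows the strategy of Huang and Osajda \cite{HO}. We give full proofs of what we need from these methods.

\subsection*{Notation and terminology}
Throughout, $\HH$ is an essentially small abelian category whose objects have finite length. Subcategories are full, closed under isomorphism and contain $0$. We write $\TT*\FF$ for the subcategory of objects having a subobject in $\TT$ with quotient in $\FF$; this operation is associative. Angle brackets $\gen{-}$ denote extension closure, and $\TT^\perp$, ${}^\perp\FF$ are $\Hom$-orthogonals.

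A \defn{brick} is an object whose endomorphism ring is a division ring. Bricks are considered up to isomorphism. A \defn{semibrick} is a set of pairwise $\Hom$-orthogonal bricks.

If $b=ac$ in a monoid then $b$ is a \defn{right multiple} of $a$ and a \defn{left multiple} of $c$; also $a$ is a \defn{left divisor} and $c$ a \defn{right divisor} of $b$. A \defn{right lcm} is a common right multiple of which all others are right multiples, and dually for left lcms. We regard a monoid as a category with one object, in which $a$ followed by $b$ is $ab$. The classifying space of a category $\mathcal C$ is $|\mathcal C|$. Standard facts are collected in Appendix~\ref{app}.

\section{Torsion pairs as a partial multiplication}\label{sec:germ}

\noindent
Let $\cE$ be the set of extension-closed subcategories of $\HH$. This section sets up a partial multiplication on $\cE$ and establishes the three properties on which everything else rests. Passing to $\HH^{\mathrm{op}}$ reverses the multiplication, so every statement has a dual, which we use freely.

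\subsection{The product}

\begin{definition}
For $\TT,\FF\in\cE$, the \defn{product} $\TT\bullet\FF$ is \defn{defined} if $\Hom(\TT,\FF)=0$ and $\TT*\FF$ is extension-closed. In that case $\TT\bullet\FF\coloneqq\TT*\FF=\gen{\TT,\FF}$. If $\KK=\TT\bullet\FF$ then we call $\TT$ a \defn{torsion class} and $\FF$ a \defn{torsionfree class} in $\KK$, and write $\TT\preceq\KK$.
\end{definition}

The zero subcategory is a unit. If $\KK$ is wide then its factorisations are the usual torsion pairs in the abelian category $\KK$.

\begin{lemma}\label{lem:basic}
The following hold in $\cE$.
\begin{enumerate}
\item $\TT\bullet\FF$ is defined if and only if $\Hom(\TT,\FF)=0$ and $\FF*\TT\subseteq\TT*\FF$.
\item If $\KK=\TT\bullet\FF$ then $\FF=\KK\cap\TT^\perp$ and $\TT=\KK\cap{}^\perp\FF$. In particular, an object of $\KK$ which is a quotient of an object of $\TT$ lies in $\TT$.
\item $(\TT\bullet\JJ)\bullet\FF$ is defined if and only if $\TT\bullet(\JJ\bullet\FF)$ is, and then they agree.
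\item If $\TT,\TT'\preceq\KK$ and $\TT\subseteq\TT'$ then $\TT\preceq\TT'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\TT*\FF$ is extension-closed then it contains $\FF*\TT$. Conversely, that inclusion gives $\TT*\FF*\TT*\FF\subseteq\TT*\TT*\FF*\FF=\TT*\FF$.

(2) An object of $\KK$ has a subobject in $\TT$ with quotient in $\FF$. If the object lies in $\TT^\perp$ then this subobject is zero. The second equality is dual.

(3) Suppose $\KK=(\TT\bullet\JJ)\bullet\FF$. Then $\KK=\TT*(\JJ*\FF)$ and $\Hom(\TT,\JJ*\FF)=0$. The argument for (2) gives $\JJ*\FF=\KK\cap\TT^\perp$, which is extension-closed. Since $\Hom(\JJ,\FF)=0$, both $\JJ\bullet\FF$ and $\TT\bullet(\JJ\bullet\FF)$ are defined. The converse is dual.

(4) Write $\KK=\TT\bullet\FF$. An object of $\TT'$ has a subobject in $\TT$ with quotient in $\FF$, and this quotient lies in $\TT'$ by (2). Hence $\TT'=\TT\bullet(\TT'\cap\FF)$.
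\end{proof}

By (2) the product is cancellative on both sides. By (3) an iterated product is defined for one bracketing if and only if it is defined for all. It follows that $\preceq$ is a partial order, and that $\TT\bullet\FF\preceq\TT\bullet\FF'$ if and only if $\FF\preceq\FF'$, whenever both products are defined.

\subsection{Joins}
Call two elements of $\cE$ \defn{compatible} if they have an upper bound for $\preceq$.

\begin{proposition}\label{prop:key}
The following hold in $\cE$.
\begin{enumerate}
\item If $\TT_1,\TT_2\preceq\KK$ then $\TT_1,\TT_2\preceq\gen{\TT_1,\TT_2}\preceq\KK$. Thus the extension closure of two compatible elements is their least upper bound.
\item If $\TT\bullet\FF_1$ and $\TT\bullet\FF_2$ are defined then so is $\TT\bullet\gen{\FF_1,\FF_2}$.
\item If $\TT_1,\TT_2,\TT_3$ are pairwise compatible then $\TT_i\preceq\gen{\TT_1,\TT_2,\TT_3}$ for each $i$.
\end{enumerate}
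\end{proposition}

\begin{proof}
(1) Write $\KK=\TT_i\bullet\FF_i$ and put $\TT=\gen{\TT_1,\TT_2}$ and $\FF=\FF_1\cap\FF_2$. Then $\Hom(\TT,\FF)=0$ and $\TT*\FF\subseteq\KK$. We show that each $X\in\KK$ lies in $\TT*\FF$, by induction on length. This is clear if $X\in\FF$. If $X\notin\FF_i$ then $X$ has a non-zero subobject in $\TT_i$ with quotient in $\FF_i\subseteq\KK$. By induction $X\in\TT_i*\TT*\FF=\TT*\FF$. Hence $\TT\preceq\KK$, and $\TT_i\preceq\TT$ by Lemma~\ref{lem:basic}(4).

(2) The category $\FF=\gen{\FF_1,\FF_2}$ is the union of the categories $\FF_{i_1}*\dots*\FF_{i_r}$, so $\Hom(\TT,\FF)=0$. Applying $\FF_i*\TT\subseteq\TT*\FF_i$ repeatedly gives
\[
\FF_{i_1}*\dots*\FF_{i_r}*\TT\subseteq\TT*\FF_{i_1}*\dots*\FF_{i_r}.
\]
Thus $\FF*\TT\subseteq\TT*\FF$ and Lemma~\ref{lem:basic}(1) applies.

(3) By (1) we can write $\gen{\TT_1,\TT_j}=\TT_1\bullet\FF_j$ for $j=2,3$. By (2) the product $\TT_1\bullet\gen{\FF_2,\FF_3}$ is defined. It equals $\gen{\TT_1,\FF_2,\FF_3}=\gen{\TT_1,\TT_2,\TT_3}$. This proves the claim for $i=1$, and the other cases follow by symmetry.
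\end{proof}

\subsection{Complements}
When calculating formally, we denote elements of $\cE$ by lower case letters. For compatible $a$ and $b$, the \defn{complement} $a\bs b\in\cE$ is defined by
\[
a\bullet(a\bs b)=\gen{a,b}=b\bullet(b\bs a).
\]
Note that $a\bs a=0=a\bs0$ and $0\bs a=a$.

\begin{lemma}\label{lem:complement}
Suppose $a\bullet b$ is defined. Then $s$ is compatible with $a\bullet b$ if and only if $s$ is compatible with $a$ and $a\bs s$ is compatible with $b$. In that case
\[
(a\bullet b)\bs s=b\bs(a\bs s)\qquad\text{and}\qquad s\bs(a\bullet b)=(s\bs a)\bullet\big((a\bs s)\bs b\big).
\]
\end{lemma}

\begin{proof}
Both conditions imply that $s$ and $a$ are compatible, so assume this and put $t=a\bs s$. An upper bound of $s$ and $a\bullet b$ has the form $a\bullet k$, and lies above $\gen{a,s}=a\bullet t$. Hence $t,b\preceq k$.

Conversely, let $t$ and $b$ be compatible. By Proposition~\ref{prop:key}(2) the product $a\bullet\gen{t,b}$ is defined. It equals $\gen{s,a\bullet b}$, and it factorises both as $a\bullet b\bullet(b\bs t)$ and as
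\[
a\bullet t\bullet(t\bs b)=s\bullet(s\bs a)\bullet(t\bs b).
\]
This gives the compatibility and both formulas.
\end{proof}

We will need to restrict to subsets of $\cE$ which inherit these operations.

\begin{definition}
A \defn{closed family} is a subset $\cS\subseteq\cE$ containing $0$ such that
\begin{enumerate}[(a)]
\item if $a\bullet b$ is defined and two of $a$, $b$, $a\bullet b$ lie in $\cS$, then so does the third;
\item if $a,b\in\cS$ are both torsion classes, or both torsionfree classes, in some element of $\cE$, then $\gen{a,b}\in\cS$.
\end{enumerate}
\end{definition}

Thus $\cE$ is a closed family, and any closed family contains the complements of its compatible pairs.

\section{The monoid of a closed family}\label{sec:monoid}

\noindent
We now turn the partial multiplication into a total one. Fix a closed family $\cS$.

\begin{definition}
The monoid $M(\cS)$ has generators $[a]$ for $a\in\cS$, with relations $[0]=1$ and $[a][b]=[a\bullet b]$ whenever $a\bullet b$ is defined. The \defn{wall-crossing monoid} is $\hM(\HH)\coloneqq M(\cE)$. The \defn{support} of $m=[a_1]\cdots[a_r]$ is $\supp(m)\coloneqq\gen{a_1,\dots,a_r}$; it is unchanged by the relations.
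\end{definition}

\begin{lemma}\label{lem:words}
If $[a_1]\cdots[a_r]=[s]$ in $M(\cS)$ then $a_1\bullet\dots\bullet a_r$ is defined and equals $s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(3), applying a relation to a word changes neither whether the product of its letters is defined nor the value of that product.
\end{proof}

So $\cS$ is a subset of $M(\cS)$ closed under left and right divisors, and we drop the brackets. We write $\cS^r$ for the set of products of $r$ elements of $\cS$, some of which may be trivial.

\begin{definition}
A \defn{3-Ore monoid} is a cancellative monoid in which $ab=1$ implies $a=b=1$, and which satisfies the following two conditions and their left-handed versions:
\begin{enumerate}[(a)]
\item two elements with a common right multiple have a right lcm;
\item three elements which pairwise have common right multiples have a common right multiple.
\end{enumerate}
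\end{definition}

\begin{theorem}\label{thm:monoid}
The monoid $M=M(\cS)$ is a 3-Ore monoid. Moreover:
\begin{enumerate}
\item Two elements $a,b\in\cS$ have a common right multiple in $M$ if and only if they are compatible, and then their right lcm is $\gen{a,b}$. The dual statement holds too.
\item If $\cS$ is finite then each element of $M$ has finitely many left and right divisors.
\end{enumerate}
\end{theorem}

\begin{proof}
By duality it suffices to treat left cancellation and right multiples. An element with zero support is trivial, so $ab=1$ implies $a=b=1$.

\proofstep{Complements of words}
For $s\in\cS$ and a word $w=a_1\cdots a_r$ in $\cS$, put $s_0=s$ and $s_i=a_i\bs s_{i-1}$ for as long as these exist. If they all exist, define
\[
w\bs s\coloneqq s_r\in\cS\qquad\text{and}\qquad s\bs w\coloneqq(s_0\bs a_1)(s_1\bs a_2)\cdots(s_{r-1}\bs a_r)\in M.
\]
By Lemma~\ref{lem:complement}, existence and both values are unchanged when a relation is applied to $w$. They therefore depend only on the element of $M$ represented by $w$. For $m,n\in M$ the definition gives
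\begin{equation}\label{eq:rules}
s\,(s\bs m)=m\,(m\bs s),\qquad s\bs(mn)=(s\bs m)\big((m\bs s)\bs n\big),\qquad s\bs(sn)=n.
\end{equation}
Here the first equation holds when $s\bs m$ exists, each side of the second exists if the other does, and $s\bs(sn)$ always exists. The last equation shows that $M$ is left cancellative.

\proofstep{Least common multiples}
Suppose $sx=my$ with $s\in\cS$. Then $s\bs(my)$ exists and equals $x$. By \eqref{eq:rules}, $s\bs m$ exists and is a left divisor of $x$. Hence $s\,(s\bs m)$ is the right lcm of $s$ and $m$. Taking $m\in\cS$ proves (1).

Now let $a=sa'$ with $s\in\cS$, and suppose $a$ and $m$ have a common right multiple. Their common right multiples are the elements $sz$, where $z$ is a common right multiple of $a'$ and $s\bs m$. Induction on the number of letters in $a$ shows that $a$ and $m$ have a right lcm $a\,(a\bs m)$, with $a\bs m=a'\bs(s\bs m)$. Since $s\bs-$ preserves the number of letters,
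\begin{equation}\label{eq:length}
m\in\cS^r\implies a\bs m\in\cS^r.
\end{equation}
If $m=ab$ then $b=a\bs m$. So the right divisors of an element of $\cS^r$ lie in $\cS^r$. This and its dual prove (2).

\proofstep{Three elements}
Let $a\in\cS^p$, $b\in\cS^q$ and $c\in\cS^r$ pairwise have common right multiples, where $p,q,r\geq1$. We use induction on $p+q+r$. If $p=q=r=1$ then $\gen{a,b,c}$ is a common right multiple by (1) and Proposition~\ref{prop:key}(3).

Otherwise we may assume $a=sa'$ with $s\in\cS$ and $a'\in\cS^{p-1}$, where $p\geq2$. By induction $s,b,c$ have a common right multiple, and hence so do $s\bs b$ and $s\bs c$. Each of these also has a common right multiple with $a'$. By \eqref{eq:length} the induction hypothesis applies to $a'$, $s\bs b$, $s\bs c$ and gives a common right multiple $z$. Then $sz$ is a common right multiple of $a,b,c$.
\end{proof}

\section{The universal cover of a 3-Ore monoid}\label{sec:cover}

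\noindent
Let $M$ be a 3-Ore monoid with enveloping group $G=\pi_1|M|$. We build the universal cover of $|M|$ from $M$ by alternately adding all missing predecessors and all missing successors. Apart from the final subsection, this section is independent of $\HH$.

\begin{theorem}\label{thm:cover}
The space $|M|$ is aspherical and the map $M\to G$ is injective.
\end{theorem}

\subsection{Regular sets}

\begin{definition}
A right $M$-set $P$ is \defn{regular} if each element of $M$ acts injectively, and $Pa\cap Pb=Pc$ whenever $c$ is a left lcm of $a$ and $b$. Its \defn{action category} has object set $P$ and an arrow $p\to pa$ with label $a$ for all $p\in P$ and $a\in M$.

Dually, a left $M$-set $Q$ is regular if each element acts injectively, and $aQ\cap bQ=cQ$ whenever $c$ is a right lcm of $a$ and $b$. Its action category has arrows $ay\to y$ with label $a$.
\end{definition}

In both cases the labels define a functor from the action category to $M$.

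Let $P$ be a regular right $M$-set. Order $P\times M$ by $(p,m)\leq(pa,ma)$ for $a\in M$, and let $P^\flat$ be the set of connected components of this poset. We write $[p,m]$ for the component of $(p,m)$; it plays the role of $pm^{-1}$. The rule $n[p,m]=[p,nm]$ makes $P^\flat$ a left $M$-set.

\begin{lemma}\label{lem:flat}
Let $P$ be a regular right $M$-set.
\begin{enumerate}
\item Any two elements in the same component of $P\times M$ have a lower bound.
\item The left $M$-set $P^\flat$ is regular.
\item The map $p\mapsto[p,1]$ extends to a label-preserving embedding $\iota$ of action categories, and $\iota$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to show that two elements with an upper bound have a lower bound, for then having a lower bound is a transitive relation. Suppose $(pa,ma)=(qb,nb)$. Then $a$ and $b$ have a common left multiple, hence a left lcm $c=a'a=b'b$. Write $ma=nb=kc$, so that $m=ka'$ and $n=kb'$. By regularity $pa=qb=rc$ for some $r\in P$, and injectivity gives $p=ra'$ and $q=rb'$. Thus $(r,k)$ is a lower bound of $(p,m)$ and $(q,n)$.

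(2) Suppose $n[p,m]=n[p',m']$. By (1) we have $(p,nm)=(ra,ka)$ and $(p',nm')=(ra',ka')$ for some $r,k,a,a'$. Let $nu=kw$ be the right lcm of $n$ and $k$. As $nm=ka$ is a right multiple of it, there is $d$ with $m=ud$ and $a=wd$. Hence $(rw,u)\leq(p,m)$. Likewise $(rw,u)\leq(p',m')$. So $[p,m]=[p',m']$ and $n$ acts injectively.

Now let $c$ be a right lcm of $a$ and $b$, and let $x=[p,am]=[q,bn]$. Choose a lower bound $(r,k)$ of $(p,am)$ and $(q,bn)$. Then $k,a,b$ pairwise have common right multiples, so they have a common right multiple $kd=ce$. Therefore $x=[rd,kd]=c[rd,e]\in cP^\flat$. The inclusion $cP^\flat\subseteq aP^\flat\cap bP^\flat$ is clear.

(3) Since $[p,1]=a[pa,1]$, there is an arrow $[p,1]\to[pa,1]$ with label $a$. This defines $\iota$. Each $(p,1)$ is minimal in $P\times M$, so by (1) distinct $p$ give distinct components. Hence $\iota$ is an embedding.

For $x\in P^\flat$, an object of the comma category $x\downarrow\iota$ is a pair $(p,m)$ with $x=m[p,1]=[p,m]$. Its morphisms are the relations $(p,m)\leq(pa,ma)$. So $x\downarrow\iota$ is the component $x$ of $P\times M$. This is downward directed by (1), hence contractible, and Quillen's Theorem~A applies.
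\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The right $M$-set $P_0=M$ is regular, and its action category has the initial object $1$. Apply Lemma~\ref{lem:flat} and its dual alternately. This gives sets $P_0\subseteq P_1\subseteq\cdots$, where $P_n$ is a regular right $M$-set for even $n$ and a regular left $M$-set for odd $n$. Their action categories $\cP_0\subseteq\cP_1\subseteq\cdots$ are all contractible, hence so is the union $\cP_\infty$.

For even $n$, each object of $\cP_n$ is the source of exactly one arrow with a given label. For odd $n$, it is the target of exactly one. So $\cP_\infty$ has both properties, and $|\cP_\infty|\to|M|$ is a covering with contractible total space. Thus $|M|$ is aspherical and $G$ acts freely and transitively on the objects of $\cP_\infty$. As the orbit of $1\in P_0$ under $M$ is a copy of $M$, the map $M\to G$ is injective.
\end{proof}

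\subsection{The order on the group}
Define a partial order on $G$ by $g\preceq h\iff g^{-1}h\in M$. It is invariant under left multiplication.

\begin{corollary}\label{cor:order}
Suppose each element of $M$ has finitely many divisors. If the elements of a finite non-empty subset of $G$ pairwise have upper bounds, then the subset has a least upper bound. The same holds for lower bounds.
\end{corollary}

\begin{proof}
Identify the objects of $\cP_\infty$ with $G$, so that $P_0=M$. Then $P_1$ consists of the elements lying below an element of $P_0$, and $P_2$ of those lying above an element of $P_1$. The description of the comma categories in Lemma~\ref{lem:flat} and its dual says that
\begin{itemize}
\item $\{p\in P_0\mid g\preceq p\}$ is downward directed for $g\in P_1$;
\item $\{x\in P_1\mid x\preceq z\}$ is upward directed for $z\in P_2$.
\end{itemize}
Suppose $1$ and $g$ have an upper bound. Then $g\in P_1$, and their upper bounds form a downward directed subset of $M$. It has a least element because divisors are finite in number. By translation, any pair with an upper bound has a least one.

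Suppose $1,g,h$ pairwise have upper bounds. Then $g,h\in P_1$, and an upper bound of $g$ and $h$ lies in $P_2$. So $g,h\preceq x$ for some $x\in P_1$, and $x\preceq p$ for some $p\in M$. This $p$ is an upper bound of $1,g,h$. By translation the same holds for any triple. The general case follows by induction, replacing two elements by their least upper bound. Lower bounds are dual.
\end{proof}

\subsection{Submonoids}

\begin{proposition}\label{prop:sub}
Let $N\subseteq M$ be a submonoid closed under left and right divisors, and under those left and right lcms which exist in $M$. Then the enveloping group of $N$ embeds in $G$.
\end{proposition}

\begin{proof}
The hypotheses make $N$ a 3-Ore monoid; let $P'_n$ be the sets constructed from it. We show by induction that the natural map $P'_n\to P_n$ is injective with \emph{saturated} image. This means that if $a\in N$ sends an element of $P_n$ into $P'_n$ then that element lies in $P'_n$. For $n=0$ this holds because $N$ is closed under divisors.

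By duality we may take $n$ even. If $(ra,ka)\in P'_n\times N$ then $k,a\in N$, so $r\in P'_n$. Hence $P'_n\times N$ is downward closed in $P_n\times M$, with the induced order. Lemma~\ref{lem:flat}(1) now shows that $P'_{n+1}\to P_{n+1}$ is injective.

Suppose $a[q,m]\in P'_{n+1}$ with $a\in N$. Then $(q,am)$ has a lower bound $(r,k)\in P'_n\times N$. The right lcm $au=kw$ lies in $N$, and $a[rw,u]=[r,k]=a[q,m]$. Since $a$ acts injectively, $[q,m]=[rw,u]\in P'_{n+1}$. This completes the induction. The unions $\bigcup P'_n\subseteq\bigcup P_n$ are the two enveloping groups.
\end{proof}

\subsection{The wall-crossing group}
Write $G(\cS)$ for the enveloping group of $M(\cS)$, and $\hG(\HH)\coloneqq G(\cE)$. If $\WW\subseteq\HH$ is wide then $\cS_\WW\coloneqq\{a\in\cS\mid a\subseteq\WW\}$ is a closed family for $\WW$.

\begin{theorem}\label{thm:wall-crossing}
Let $\cS$ be a closed family in a length category $\HH$. Then $M(\cS)$ is cancellative and embeds in $G(\cS)$, and $|M(\cS)|$ is a $K(G(\cS),1)$. For each wide subcategory $\WW$, the map $G(\cS_\WW)\to G(\cS)$ is injective.
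\end{theorem}

\begin{proof}
The first assertion combines Theorems~\ref{thm:monoid} and \ref{thm:cover}. The relations preserve supports, so $M(\cS_\WW)$ is the submonoid of elements with support in $\WW$. This is closed under divisors. It is closed under lcms because these are built from complements and $a\bs b\subseteq\gen{a,b}$. Now apply Proposition~\ref{prop:sub}.
\end{proof}

\begin{remark}[scattering diagrams]
For a real linear form $v$ on the Grothendieck group, the decomposition in \cite[\S3]{BPPW} reads $\HH=\TT_v\bullet\HH^{\mathrm{ss}}_v\bullet\FF_v$. Thus the label of $v$ in the heart fan is an element of $\hG(\HH)$, namely the ratio of the two torsion classes attached to $v$. For modules over an algebra over a finite field, uniqueness of torsion subobjects shows that sending $\KK$ to its characteristic function defines a homomorphism from $\hG(\HH)$ to the units of the completed Hall algebra. It takes these labels to the counting versions of the wall-crossing elements of \cite{Br}.
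\end{remark}

\begin{remark}[green sequences]
Bricks $B_1,\dots,B_r$ label a maximal chain of torsion classes if and only if $\gen{B_1}\cdots\gen{B_r}=\HH$ in $\hG(\HH)$. Indeed, the equation then holds in $\hM(\HH)$, and Lemma~\ref{lem:words} applies. For Dynkin quivers, the corresponding statement in the picture group is a theorem of Igusa and Todorov \cite{IT2}.
\end{remark}

\section{Finite heart fans}\label{sec:finite}

\noindent
In this section we identify the picture space with the classifying space of the monoid of a suitable closed family. The first definition makes sense for any length category.

\begin{definition}\label{def:W}
The category $\fW(\HH)$ has the wide subcategories of $\HH$ as objects. A morphism $\WW\to\WW'$ is a factorisation $\WW=\TT\bullet\WW'\bullet\FF$; equivalently, it is an interval $[\TT,\TT\bullet\WW']$ of torsion classes in $\WW$ with heart $\WW'$. Composition is substitution of factorisations. The \defn{picture space} is $|\fW(\HH)|$.
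\end{definition}

\emph{For the rest of this section we assume that $\HH$ has finitely many bricks.} Equivalently, $\HH$ has finitely many torsion classes (Appendix~\ref{app}). By \cite[Thm.~A]{BPPW} this is the hypothesis of our Theorem~\ref{intro:A}.

\subsection{Products of bricks}
Let $\cB\subseteq\cE$ be the set of all defined products $\gen{B_1}\bullet\dots\bullet\gen{B_r}$ with the $B_i$ bricks and $r\geq0$. The $B_i$ in such a product are distinct, so $\cB$ is finite.

If $\WW$ is wide and $\WW=\TT\bullet\KK\bullet\FF$, then $\KK\in\cB$. To see this, refine $\TT\subseteq\TT\bullet\KK$ to a chain of covering relations between torsion classes of $\WW$; each of these has heart $\gen B$ for a brick $B$.

\begin{lemma}\label{lem:atoms}
Let $B\neq C$ be bricks. If $\gen B$ and $\gen C$ are both torsion classes, or both torsionfree classes, in some $\KK\in\cE$, then $B$ and $C$ are $\Hom$-orthogonal.
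\end{lemma}

\begin{proof}
By duality and symmetry, suppose they are torsion classes and $\Hom(B,C)\neq0$. Then $C$ has a non-zero subobject $X\in\gen B$ with $C/X\in\KK$. By Lemma~\ref{lem:basic}(2) we have $C/X\in\gen C$, and comparing lengths gives $C/X=0$. So $C\in\gen B$. But then $C\twoheadrightarrow B\hookrightarrow C$ is a non-zero endomorphism, which forces $C\cong B$.
\end{proof}

\begin{proposition}
The set $\cB$ is a closed family.
\end{proposition}

\begin{proof}
Clearly $\cB$ is closed under defined products. By duality it remains to prove the two statements below. Let $\beta(\KK)$ be the number of bricks in $\KK$, and note that $\beta(\KK')<\beta(\KK)$ if $\KK=\gen B\bullet\KK'$.

\proofstep{Step 1} \emph{if $\TT\preceq\KK$ both lie in $\cB$ then $\TT\bs\KK\in\cB$.}
We use induction on $\beta(\KK)$, and may assume $\TT\neq0$. Write $\TT=\gen B\bullet\TT'$ and $\KK=\gen C\bullet\KK'$ with $\TT',\KK'\in\cB$. By Lemma~\ref{lem:atoms}, $\WW=\gen{B,C}$ is wide, and $\WW\preceq\KK$ by Proposition~\ref{prop:key}(1). So $\gen B\bs\WW$ and $\gen C\bs\WW$ lie in $\cB$.

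The induction hypothesis for $\gen C\bs\WW\preceq\KK'$ gives $\WW\bs\KK\in\cB$. Therefore
\[
\KK''\coloneqq\gen B\bs\KK=(\gen B\bs\WW)\bullet(\WW\bs\KK)\in\cB.
\]
The induction hypothesis for $\TT'\preceq\KK''$ gives $\TT\bs\KK=\TT'\bs\KK''\in\cB$.

\proofstep{Step 2} \emph{if $\TT_1,\TT_2\in\cB$ are compatible then $\JJ\coloneqq\gen{\TT_1,\TT_2}\in\cB$.}
We use induction on $\beta(\JJ)$, and may assume $\TT_1,\TT_2\neq0$. First consider any $a,b\in\cB$ with $\gen B\preceq a,b\preceq\JJ$ for some brick $B$. By Step 1, the complements $a'=\gen B\bs a$ and $b'=\gen B\bs b$ lie in $\cB$. They are torsion classes in $\gen B\bs\JJ$, so $\gen{a',b'}\in\cB$ by induction. Hence $\gen{a,b}=\gen B\bullet\gen{a',b'}\in\cB$.

Now choose bricks with $\gen B\preceq\TT_1$ and $\gen C\preceq\TT_2$. Then $\WW=\gen{B,C}$ is wide, so it lies in $\cB$, and $\WW\preceq\JJ$. Apply the previous paragraph to $\TT_1$ and $\WW$, which share $B$. Then apply it to $\gen{\TT_1,\WW}$ and $\TT_2$, which share $C$. This gives $\JJ\in\cB$.
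\end{proof}

\begin{definition}
The \defn{picture monoid} is $M(\HH)\coloneqq M(\cB)$ and the \defn{picture group} is $G(\HH)\coloneqq G(\cB)$.
\end{definition}

\begin{remark}[the usual presentation]
The monoid $M(\HH)$ is generated by the elements $\gen B$. For each orthogonal pair $B,C$, the words labelling the maximal chains of torsion classes in $\gen{B,C}$ are equal. These relations suffice, so $G(\HH)$ is the picture group of \cite{HI1}.

To prove this, compare two words for the same element $m$, by induction on its number of divisors. If they start with the same brick, cancel it. If they start with $B\neq C$, then $B$ and $C$ are orthogonal and $m=\gen{B,C}\,m'$. Choose maximal chains in $\gen{B,C}$ starting with $B$ and with $C$, and append a fixed word for $m'$ to each. By the first case, the two given words are equivalent to these.
\end{remark}

\subsection{Comparison with the picture space}
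Put $M=M(\HH)$. Sending the morphism $\WW=\TT\bullet\WW'\bullet\FF$ to $\TT$ defines a functor $\Phi\colon\fW(\HH)\to M$.

\begin{proposition}\label{prop:comparison}
The functor $\Phi$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Order $M$ by left divisibility $\preceq$. A \emph{wide interval} is an interval $[m,m\WW]$ with $m\in M$ and $\WW$ a wide subcategory, possibly zero. Let $\cI$ be the poset of wide intervals under inclusion. For $a\preceq b$, let $\cI[a,b]$ be the subposet of those contained in $[a,b]$.

\proofstep{Reduction to $\cI[1,m]$}
The comma category $*\downarrow\Phi$ has objects $(m,\WW)$, and a morphism $(m,\WW)\to(m\TT,\WW')$ for each factorisation $\WW=\TT\bullet\WW'\bullet\FF$. By cancellation there is at most one morphism between two objects. An inclusion $[m',m'\WW']\subseteq[m,m\WW]$ amounts to equations $m'=ma$ and $\WW=a\WW'b$ in $M$, and by Lemma~\ref{lem:words} the second is a factorisation. So $*\downarrow\Phi$ is $\cI^{\mathrm{op}}$, and by Quillen's Theorem~A it suffices to show that $\cI$ is contractible.

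Taking the top of an interval gives a monotone map $\cI\to(M,\preceq)$, whose target has a least element. The preimage of $[1,m]$ is $\cI[1,m]$. So, by the same theorem, it suffices to show that each $\cI[1,m]$ is contractible.

\proofstep{Contractibility of $\cI[1,m]$}
We use induction on the size of $[1,m]$, which is finite by Theorem~\ref{thm:monoid}(2). The case $m=1$ is trivial. Note that $\cI[a,b]\cong\cI[1,a\bs b]$, so the induction hypothesis applies to all proper subintervals of $[1,m]$.

Let $m\neq1$, and let $R$ be the set of bricks $B$ such that $\gen B$ is a right divisor of $m$. It is non-empty, and it is a semibrick by Theorem~\ref{thm:monoid}(1) and Lemma~\ref{lem:atoms}. For $T\subseteq R$, the wide subcategory $\gen T$ is the left lcm of the $\gen B$ with $B\in T$. Hence $m=m_T\gen T$ for a unique $m_T\in M$. For $b\preceq m$, we have $b\preceq m_T$ if and only if $\gen T$ is a right divisor of $b\bs m$. Therefore
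\[
b\preceq m_T\iff b\preceq m_{\{B\}}\text{ for all }B\in T.
\]
In particular $m_R\preceq m_T$.

We claim that $\cI[1,m]$ is the union of the downward closed subposets
\[
\cI[m_R,m]\qquad\text{and}\qquad\cI[1,m_{\{B\}}]\quad(B\in R).
\]
Let $[a,b]\in\cI[1,m]$. If $b\neq m$ then $b\bs m$ has some $\gen B$ as a right divisor; then $B\in R$ and $b\preceq m_{\{B\}}$. If $b=m$ then $m=a\WW$ with $\WW$ wide. Each simple object $B$ of $\WW$ generates a torsionfree class in $\WW$, so $B\in R$. Thus $\WW=\gen T$ for some $T\subseteq R$, and $a=m_T\succeq m_R$. This proves the claim.

The poset $\cI[m_R,m]$ has a greatest element, so it is contractible. Every other intersection of members of the cover is $\cI[1,m_T]$ or $\cI[m_R,m_T]$ for some non-empty $T\subseteq R$. These are contractible by induction. By the nerve lemma, $\cI[1,m]$ is contractible.
\end{proof}

\begin{theorem}\label{thm:picture}
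Let $\HH$ be a length category with finitely many bricks. Then $|\fW(\HH)|$ is a finite $K(G(\HH),1)$. The picture monoid embeds in $G(\HH)$, and so does $G(\WW)$ for each wide subcategory $\WW$.
\end{theorem}

\begin{proof}
The category $\fW(\HH)$ is finite and each non-identity morphism has target strictly contained in its source. So its classifying space is a finite complex. The rest follows from Proposition~\ref{prop:comparison} and Theorem~\ref{thm:wall-crossing}, since $\cB_\WW$ is the family of products of bricks of $\WW$.
\end{proof}

\section{Examples of picture spaces}

\noindent
We write $x_B$ for the generator $\gen B$ of the picture group.

\begin{example}[$A_2$ quiver]
There are three bricks, related by a short exact sequence $0\to S_1\to E\to S_2\to0$. The only relation is $x_{S_1}x_{S_2}=x_{S_2}x_Ex_{S_1}$, which can be read off Figure~\ref{fig:A2}. The picture group is free of rank two.
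\end{example}

\begin{example}[tube of rank two]
This length category has a finite heart fan but no non-zero projective objects; see \cite[\S4]{BPPW}. Its bricks are the simple objects $S_1,S_2$ and two extensions $E,F$, with tops $S_2$ and $S_1$ respectively. The only relation is $x_{S_1}x_Fx_{S_2}=x_{S_2}x_Ex_{S_1}$, so the picture group is free of rank three.
\end{example}

\begin{example}[commutative square]\label{ex:square}
Consider representations of the commutative square with source $t$, sink $s$ and middle vertices $1,2$. Let $P_t,P_1,P_2$ be the indecomposable projectives at $t,1,2$. They are bricks, $P_1$ and $P_2$ are orthogonal, and both embed in $P_t$.

Each product $\gen{P_t}\bullet\gen{P_i}$ is a torsionfree class in the wide subcategory $\gen{P_i,P_t/P_i}$ of type $A_2$. As Proposition~\ref{prop:key}(2) predicts, the product
\[
\KK=\gen{P_t}\bullet\gen{P_1,P_2}=\add(P_t\oplus P_1\oplus P_2)
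\]
is defined. It is the right lcm of the two previous products. However, it is not the heart of an interval of torsion classes in any wide subcategory. Such hearts are closed under images, whereas the image of $P_1\oplus P_2\to P_t$ does not lie in $\KK$.

So the incoming edge $x_{P_t}$ and the outgoing edges $x_{P_1},x_{P_2}$ at the vertex of the picture space span cells in pairs, but do not span a cell together. This is a failure of pairwise compatibility. Our proof is unaffected because $\cB$ contains $\KK$.
\end{example}

\begin{example}[preprojective algebras]
Preprojective algebras of Dynkin type are $\tau$-tilting finite \cite{Mi}. Pairwise compatibility holds for them only in rank at most three \cite{BaH}. By Theorem~\ref{thm:picture}, their picture spaces are aspherical in every rank.
\end{example}

\section{Non-positive curvature}\label{sec:helly}

\noindent
Although the picture space need not be non-positively curved as a cube complex, the picture group always has a combinatorial form of non-positive curvature.

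A connected graph is \defn{Helly} if every family of pairwise intersecting balls has a common vertex. A group is Helly if it acts properly and cocompactly on a locally finite Helly graph. We use the following local-to-global theorem \cite[\S3]{CCHO}: a locally finite connected graph is Helly if its clique complex is simply connected and every family of pairwise intersecting maximal cliques has a common vertex.

\begin{theorem}\label{thm:helly}
If $\HH$ has finitely many bricks then $G=G(\HH)$ is a torsion-free Helly group.
\end{theorem}

\begin{proof}
The group is torsion-free because it has a finite $K(G,1)$.

A \emph{cell} is an interval $[g,gs]$ in $(G,\preceq)$ with $s\in\cB$. Subintervals of cells are cells, by Lemma~\ref{lem:words}. Let $\Gamma$ be the graph on $G$ in which two distinct elements are adjacent if they lie in a common cell. It is connected and locally finite, and $G$ acts freely and transitively on its vertices. We write $\vee$ and $\wedge$ for the bounds provided by Corollary~\ref{cor:order}.

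\proofstep{Every clique lies in a cell}
Let $g_1,\dots,g_r$ be pairwise adjacent. They pairwise have upper and lower bounds, so $x=\bigwedge g_i$ and $y=\bigvee g_i$ exist. The interval $[g_i,g_i\vee g_j]$ is contained in any cell containing $g_i$ and $g_j$, so $g_i^{-1}(g_i\vee g_j)\in\cB$. For fixed $i$, the right lcm of these elements is $g_i^{-1}y$, which therefore lies in $\cB$ by Theorem~\ref{thm:monoid}(1). The left lcm of the $g_i^{-1}y$ is $x^{-1}y$, so this lies in $\cB$ too. Hence $[x,y]$ is a cell containing the clique. In particular, maximal cliques are cells.

\proofstep{Pairwise intersecting cells meet}
A family of pairwise intersecting cells $[x_i,y_i]$ is finite, by local finiteness. We have $x_i\preceq y_j$ for all $i,j$. So $\bigvee x_i$ exists and lies in every one of the cells.

\proofstep{The clique complex is simply connected}
An edge between $g,h\in[x,y]$ is homotopic, within the simplex on this cell, to the path through $x$. So every loop is homotopic to a loop in the Cayley graph of $G$ for the generating set $\cB$. The defining relations $[a][b]=[a\bullet b]$ bound simplices, so such loops are null-homotopic.
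\end{proof}

Helly groups are biautomatic and satisfy the Farrell--Jones conjecture \cite{CCGHO}. This completes the proof of Theorem~\ref{intro:A}. In particular, picture groups have solvable word and conjugacy problems.

\section{$\tau$-cluster morphism categories}

\noindent
Let $\Lambda$ be a finite-dimensional algebra with $n$ simple modules. We recall how its $\tau$-cluster morphism category sits inside $\fW(\modu\Lambda)$, and then prove Theorem~\ref{intro:C}.

\subsection{The description by intervals}
A basic $\tau$-rigid pair $U=(X,P)$ determines an interval $I(U)=[\Fac X,\ {}^\perp(\tau X)\cap P^\perp]$ of torsion classes. Its heart $J(U)$ is a wide subcategory, called \defn{$\tau$-perpendicular}, and is equivalent to the module category of an algebra with $n-|U|$ simple modules \cite{J,DIRRT}. The \defn{$\tau$-cluster morphism category} $\fW_\tau(\Lambda)$ has the $\tau$-perpendicular subcategories as objects, and a morphism $\WW\to J(U)$ for each basic $\tau$-rigid pair $U$ in $\WW$ \cite{BM,BuH}.

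The assignment $U\mapsto I(U)$ identifies $\fW_\tau(\Lambda)$ with a subcategory of $\fW(\modu\Lambda)$; see \cite{K2}. Briefly, the ends of $I(U)$ are the least and greatest $\tau$-tilting completions of $U$, and they determine $U$. Composition in $\fW_\tau(\Lambda)$ is given by $\tau$-tilting reduction, which preserves the order on completions, so it corresponds to passing to a subinterval.

If $\Lambda$ is $\tau$-tilting finite then it has finitely many bricks \cite{DIJ}, every wide subcategory is $\tau$-perpendicular, and every interval with wide heart has the form $I(U)$ \cite{DIRRT,AP}. In this case $\fW_\tau(\Lambda)=\fW(\modu\Lambda)$, so Theorem~\ref{thm:picture} says that $|\fW_\tau(\Lambda)|$ is a $K(\pi,1)$.

\begin{theorem}\label{thm:faithful}
For any length category $\HH$, sending $\WW=\TT\bullet\WW'\bullet\FF$ to $\TT$ defines a faithful functor $\fW(\HH)\to\hG(\HH)$. In particular, $\fW_\tau(\Lambda)$ has a faithful functor to a group for every $\Lambda$.
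\end{theorem}

\begin{proof}
A morphism $\WW\to\WW'$ is determined by $\TT$. The maps $\cE\to\hM(\HH)\to\hG(\HH)$ are injective by Lemma~\ref{lem:words} and Theorem~\ref{thm:wall-crossing}.
\end{proof}

\subsection{A non-aspherical example}
Non-identity morphisms of $\fW_\tau(\Lambda)$ lower the number of simple objects, so $|\fW_\tau(\Lambda)|$ has dimension at most $n$. We construct an algebra for which the fundamental group contains a free abelian group of larger rank.

Let $C_1,C_2,C_3$ be cyclic groups of order $4$. Their free product is residually finite. So it has a finite quotient $Q$ such that the quotient map is injective on elements with at most two syllables. Define a quiver with vertex set $Q/C_1\sqcup Q/C_2\sqcup Q/C_3$ and arrows
\[
qC_1\xrightarrow{\ a_q\ }qC_2\xrightarrow{\ b_q\ }qC_3\qquad(q\in Q).
\]
Let $\Lambda$ be its path algebra over any field, modulo all paths $b_pa_q$ with $p\neq q$; here we compose arrows like maps. Then $n=\frac34|Q|$. Let $B_q$ be the uniserial representation of length three supported on the arrows $a_q$ and $b_q$.

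\begin{lemma}\label{lem:example}
The $B_q$ form a semibrick, and $\Ext^1(B_q,B_{q'})=0$ for all $q,q'$. For $q\neq q'$, the quotient $\Lambda_{q,q'}$ of $\Lambda$ by the vertices outside the supports of $B_q$ and $B_{q'}$ has finite representation type.
\end{lemma}

\begin{proof}
The image of a non-zero map $B_q\to B_{q'}$ has its top at a vertex in $Q/C_1$. So the map is onto, hence invertible, and $q=q'$.

Consider an extension $0\to B_{q'}\to X\to B_q\to0$. Let $y$ generate $B_{q'}$, and let $x\in X$ lift a generator of $B_q$ at the vertex $qC_1$. For $p\neq q$, the element $a_px$ is a multiple of $a_{q'}y$. If also $p\neq q'$ then $b_{q'}a_px=0$, which forces $a_px=0$. If $p=q'\neq q$ and $a_px\neq0$, then $qC_1=q'C_1$, and subtracting a multiple of $y$ from $x$ makes $a_px=0$. Since $b_pa_qx=0$ for $p\neq q$, the element $x$ now generates a copy of $B_q$. Thus the extension splits.

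Now let $q\neq q'$. Distinct subgroups $C_i$ meet trivially in $Q$, so the two supports share at most one vertex. Suppose the quiver of $\Lambda_{q,q'}$ contains an arrow $a_p$ or $b_p$ with $p\neq q,q'$. Its ends cannot lie in the same support, so $pC_j=qC_j$ and $pC_l=q'C_l$ with $j\neq l$. Then $q^{-1}q'=(q^{-1}p)(p^{-1}q')$ is the image of an element with exactly two syllables, and this element determines the arrow. By the choice of $Q$, there is at most one such arrow, and there is none if the supports meet.

If the supports are disjoint, the quiver therefore has type $A_3\sqcup A_3$ or $D_6$. If they share an end vertex, it has type $A_5$. If they share the middle vertex then $\Lambda_{q,q'}$ is a gentle algebra whose quiver is a tree. All of these have finite representation type.
\end{proof}

\begin{theorem}\label{thm:counter}
For this algebra $\Lambda$, the space $|\fW_\tau(\Lambda)|$ is not aspherical.
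\end{theorem}

\begin{proof}
For $q\neq q'$, the subcategory $\modu\Lambda_{q,q'}$ is $\tau$-perpendicular, being $J(0,P)$ for a projective module $P$. It is $\tau$-tilting finite, so $\fW_\tau(\Lambda)$ contains $\fW(\modu\Lambda_{q,q'})$. In particular it contains $\fW(\add(B_q\oplus B_{q'}))$.

The category $\fW(\add B_q)$ consists of two parallel arrows $\add B_q\rightrightarrows0$. These form a loop $\gamma_q$ based at $0$. The category $\fW(\add(B_q\oplus B_{q'}))$ is the product of two such categories, so its classifying space is a torus. Hence the $\gamma_q$ commute pairwise in $\pi_1|\fW_\tau(\Lambda)|$.

With a suitable orientation, the functor of Theorem~\ref{thm:faithful} sends $\gamma_q$ to $\gen{B_q}\in\hG(\modu\Lambda)$. A relation among these commuting elements can be written as an equality between two positive products involving disjoint sets of indices. By Theorem~\ref{thm:wall-crossing} this equality holds in $\hM(\modu\Lambda)$. Comparing supports shows that both products are empty.

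So the $\gamma_q$ generate a free abelian group of rank $|Q|>n$. The fundamental group of an aspherical complex of dimension at most $n$ has no such subgroup.
\end{proof}

By Theorem~\ref{thm:picture}, the algebra $\Lambda$ is $\tau$-tilting infinite. This completes the proof of Theorem~\ref{intro:C}.

\appendix
\section{Standard facts}\label{app}

\subsection{Bricks}
Extension closure is a bijection from semibricks in $\HH$ to wide subcategories; the inverse takes simple objects \cite{R}. A simple object of a length category generates a Serre subcategory, which is both a torsion class and a torsionfree class.

The \defn{heart} of an interval $[\TT,\TT']$ of torsion classes in a length category is $\KK=\TT'\cap\TT^\perp$, and $\TT'=\TT\bullet\KK$. If $\TT'$ covers $\TT$ then $\KK=\gen B$ for a brick $B$. A torsion class is determined by the bricks it contains, and distinct bricks generate distinct torsion classes. See \cite[\S3]{DIRRT} for these three facts. It follows that there are finitely many torsion classes if and only if there are finitely many bricks.

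\subsection{Classifying spaces}
We use the following results from \cite[\S1]{Q}. A category with an initial or terminal object is contractible, as is a non-empty poset directed upwards or downwards, and an increasing union of contractible categories. A functor for which arrows lift uniquely, given either a lift of the source or a lift of the target, induces a covering of classifying spaces. \defn{Quillen's Theorem A} states that a functor $F$ is a homotopy equivalence if all comma categories $x\downarrow F$ are contractible, or if all $F\downarrow x$ are.

The \defn{nerve lemma} \cite[Thm.~10.6]{Bj} implies that a finite union of subcomplexes is contractible if the intersection of every non-empty subfamily is contractible. It applies to a poset covered by downward closed subposets, because each chain lies in any member of the cover containing its greatest element.

\end{document}
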